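\documentclass[aps,prb,groupedaddress]{revtex4}
\usepackage{amsmath}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Using transferable force constants and a few force calculations to
bound the vibrational entropy of alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A method is derived to correct vibrational entropies obtained from
bond-length dependent transferable force constants, and to bound the error
that remains. The transferable model generates a few correlated displacement
patterns, on which first-principles energies and forces are evaluated. We
prove a sharp two-sided inequality for the exact classical vibrational free
energy, anharmonicity included, in terms of overlaps between the residual
forces. If the true curvature differs from that of the model by at most a
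fraction $\epsilon$, the uncorrected error is of order $\epsilon$, whereas
the bounds are of order $\epsilon^3$ apart. This accuracy takes one force
calculation for a harmonic solid and $O(\ln^2\epsilon)$ for an anharmonic
one. These numbers do not depend on the number of atoms $N$, and the
statistical error falls as $N^{-1/2}$. We show that self-consistent harmonic
theory in general stops at order $\epsilon^2$, and that any method using
energies alone needs of order $\epsilon^{-2}$ calculations to reach order
$\epsilon^3$. In addition, we give an explicit formula that uses two force
calculations. All results are analytical.
\end{abstract}

\maketitle

\section{Introduction}

First-principles phase diagrams are usually built on a cluster expansion
\cite{sanchez} of the energies of many atomic configurations. Lattice
vibrations can be included by expanding the vibrational free energy of each
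configuration instead \cite{garbulsky,rmp}. The entropy differences that
matter are often only about $0.1\,k_B$ per atom, so each of these free
energies must be known accurately. A direct Density Functional Theory (DFT)
calculation for a disordered cell of $N$ atoms takes at least $3N-3$
displacements, even in the harmonic approximation. Small cells are cheaper,
but in Cu$_3$Au the entropy of 8-atom cells depends strongly on the
configuration chosen \cite{benisek}.

Wu, Ceder, and van de Walle \cite{wu} showed that most of this cost can be
avoided. They fitted nearest-neighbor stretching and bending force constants
to functions of bond length, and reproduced harmonic DFT entropies in Au-Cu,
Au-Pd, and Cu-Pd with an rms error of $0.032\,k_B$ and a maximum error of
$0.058\,k_B$. The approach was later applied to Al alloys \cite{liu}. Its
error is first order in the misfit of the force constants, and is not known
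for a new structure until the direct calculation has been done. Anharmonicity
at fixed volume is left out. Machine-learned potentials
\cite{tolborg,hunkao} and local entropy surrogates \cite{torabi} are far more
flexible, but their accuracy relative to DFT is likewise established by
testing.

A cheap model can also be corrected with DFT data for the structure at hand.
In the harmonic approximation this has been done by stochastic Lanczos
quadrature, with 32 force calculations per random vector in
Ref.~\onlinecite{white}. For anharmonic solids, one may optimize a harmonic
model \cite{hellman,errea} and add the leading cubic correction \cite{yue}.
One may also expand the free energy in cumulants of the energy difference
\cite{zwanzig,greeff,castellano}, or integrate from a fitted potential to DFT
\cite{grabowski}. The last route reaches about 1 meV/atom, at the price of
training and extensive sampling. Variational harmonic theory bounds the free
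energy from one side only, and truncated expansions come without a bound on
the remainder.

In this paper, we use transferable force constants to choose a few
displacement patterns, and show that the DFT forces on these patterns bound
the exact vibrational free energy from both sides. Under a stated condition
on the curvature of the energy surface, the error drops from first to third
order in the misfit. This holds for any configuration, any cell size, and any
range of interaction, and it includes anharmonicity. To our knowledge, the
central inequality and the anharmonic estimators built on it are new. The
tools taken from earlier work, and the special cases already known, are
identified where they appear.

\section{Methodology}

Consider a periodic cell of $N$ atoms with fixed site occupations and fixed
shape. Let $u$ be the displacement from the relaxed positions, with rigid
translations removed, so that it has $n=3N-3$ components. Let $U(u)$ be the
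DFT energy and $f=-\nabla U$ the force. The fitted stretching and bending
terms give a force constant matrix $\Phi$, with entropy $S_{fit}$ per atom
and free energy $F_{fit}$, which includes $U(0)$. We require only that $\Phi$
be positive definite. This can always be arranged by raising any non-positive
stretching or bending term to a small positive value.

At temperature $T$ we write $u=(k_BT)^{1/2}\Phi^{-1/2}x$. In the model, $x$
is then a standard Gaussian vector, and $\av{\cdot}$ denotes the average over
it. The residual energy and its gradient are
\begin{equation}
V(x)=\frac{U(u)-U(0)-\frac12u\cdot\Phi u}{k_BT},\qquad
g(x)=\nabla V=-\frac{\Phi^{-1/2}(f+\Phi u)}{(k_BT)^{1/2}} .
\end{equation}
One DFT force calculation gives both. The exact classical free energy is
\begin{equation}
F=F_{fit}-NT(S-S_{fit}),\qquad
S=S_{fit}+\frac{k_B}{N}\ln\av{e^{-V}} .
\label{S}
\end{equation}
When $U$ is harmonic, $S$ is the high-temperature vibrational entropy
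calculated in Ref.~\onlinecite{wu}. In general, $S-S_{fit}$ is the entropy
difference between the solid and the model, averaged over temperatures from
$0$ to $T$. This is the quantity that enters a phase diagram.

To bound $S$, one assumption is necessary, since a few force calculations
cannot exclude a deep minimum far from the points sampled. We assume that
$\nabla U$ is Lipschitz and that, wherever the Hessian exists,
\begin{equation}
(1+c_-)\,\Phi\le\nabla^2U(u)\le(1+c_+)\,\Phi,\qquad -1<c_-\le0\le c_+ .
\label{hyp}
\end{equation}
Equivalently, the eigenvalues of $\nabla^2V$ lie in $[c_-,c_+]$. We put
$\epsilon=\max(-c_-,c_+)$. Formulas containing $1-\epsilon$ assume
$\epsilon<1$. Every stable harmonic solid satisfies Eq.~(\ref{hyp}) for some
$c_\pm$. If $U$ is a sum of bond terms that each satisfy the inequality, it
holds with the same $c_\pm$ for all $N$. For an anharmonic solid, $U$ is
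understood as the energy surface of one configuration, continued outside its
vibrational basin in a way that respects Eq.~(\ref{hyp}).

The basic object is the overlap of the residual forces on two correlated
patterns. With $x$ and $z$ independent standard Gaussian vectors, define
\begin{equation}
\phi(t)=\av{g(x)\cdot g(y)},\qquad y=tx+\sqrt{1-t^2}\,z,\qquad 0\le t\le1 .
\label{phi}
\end{equation}
We write $\phi(1)=3N\rho^2$. Thus $\rho$ is the rms residual force relative
to the thermal force, similar to the anharmonicity measure of
Ref.~\onlinecite{knoop}. At relaxed positions $g(0)=0$, so
$|g(x)|\le\epsilon|x|$ and $\rho\le\epsilon$.

Let $\phi_p\ge0$ be the mean square of the degree-$p$ part of $g$ in its
expansion in Hermite polynomials. Parts of different degree are orthogonal,
and Mehler's formula multiplies the degree-$p$ part by $t^p$. This part is
the gradient of the degree-$(p+1)$ part of $V$, whose mean square is
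$\phi_p/(p+1)$. Hence
\begin{equation}
\phi(t)=\sum_{p\ge0}\phi_pt^p,\qquad
\sum_pp\,\phi_p=\av{\Tr(\nabla^2V)^2}\le3N\epsilon^2,\qquad
\Var\,V=\int_0^1\phi(t)\,dt .
\label{herm}
\end{equation}
The last relation is a standard Gaussian covariance identity \cite{houdre}.
Harmonic misfit contributes to $\phi_1$, cubic anharmonicity first appears in
$\phi_2$, and so on. All derivatives of $\phi$ are non-negative.

A single pair of patterns determines $\phi(t)$ accurately in a large cell. To
see this, we use the Poincar\'e inequality
$\Var\,h\le\av{\nabla h\cdot\Sigma\nabla h}$ for a Gaussian vector with
covariance $\Sigma$. The covariance of $(x,y)$ has largest eigenvalue
$1+t\le2$. The gradients of $g(x)\cdot g(y)$ with respect to $x$ and $y$ are
$\nabla^2V(x)g(y)$ and $\nabla^2V(y)g(x)$, and each has mean square at most
$\epsilon^2\phi(1)$. Therefore
\begin{equation}
\Var\,V\le\phi(1),\qquad \Var[g(x)\cdot g(y)]\le4\epsilon^2\phi(1) .
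\label{noise}
\end{equation}
Both standard deviations grow as $N^{1/2}$, while the free energy grows as
$N$.

Finally, we need the variational formula of Bou\'e and Dupuis \cite{boue}, in
the form valid for unbounded functions \cite{hariya}. Let $B_t$ be standard
Brownian motion in $n$ dimensions. If $\av{e^{-V}}$ and $\av{|V|}$ are
finite, then
\begin{equation}
-\ln\av{e^{-V}}=\inf_\alpha\,
\E\left[V(B_1+D)+\frac12\int_0^1|\alpha_t|^2dt\right],\qquad
D=\int_0^1\alpha_t\,dt .
\label{bd}
\end{equation}
The infimum is over drifts $\alpha_t$ that depend only on the path up to time
$t$ (progressively measurable) and have $\E\int_0^1|\alpha_t|^2dt<\infty$.
Both finiteness conditions follow from Eq.~(\ref{hyp}). The formula is used
only in the proof, and no Brownian paths have to be generated.

\section{Results and Discussion}

Our main result is that, under Eq.~(\ref{hyp}),
\begin{equation}
I(c_+)\;\le\;\ln\av{e^{-V}}+\av{V}\;\le\;I(c_-),
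\label{main}
\end{equation}
where
\begin{equation}
I(c)=\frac12\int_0^1\phi(t)\,w_c(t)\,dt,\qquad
w_c(t)=\frac1{[1+c(1-t)]^2},\qquad \int_0^1w_c\,dt=\frac1{1+c}.
\label{I}
\end{equation}
The Gibbs-Bogoliubov inequality says only that the middle of
Eq.~(\ref{main}) is non-negative. Equation~(\ref{main}) raises that bound and
supplies the opposite one, using averages over the harmonic model alone. It
is not an expansion, and $\epsilon$ need not be small.

To prove it, we bound the variational problem by two quadratic problems that
can be solved exactly. By Taylor's theorem and Eq.~(\ref{hyp}),
\begin{equation}
\frac{c_-}2|D|^2\le V(B_1+D)-V(B_1)-g(B_1)\cdot D\le\frac{c_+}2|D|^2 .
\label{taylor}
\end{equation}
Define
\begin{equation}
K_c(\alpha)=\E\left[g(B_1)\cdot D+\frac c2|D|^2
+\frac12\int_0^1|\alpha_t|^2dt\right].
\end{equation}
Equations~(\ref{bd}) and (\ref{taylor}) give
\begin{equation}
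\inf_\alpha K_{c_-}\le-\ln\av{e^{-V}}-\av V\le\inf_\alpha K_{c_+} .
\end{equation}
It remains to show that $\inf K_c=-I(c)$ for every $c>-1$.

Since $|D|^2\le\int_0^1|\alpha_t|^2dt$, the functional $K_c$ is convex. A
drift is therefore a minimizer if the first variation vanishes, that is, if
\begin{equation}
\alpha_t+c\,\E_t[D]+m_t=0,\qquad m_t=\E_t[g(B_1)] ,
\label{stat}
\end{equation}
where $\E_t$ is the expectation given the path up to time $t$. The process
$m_t$ is a square-integrable martingale. Two Brownian paths that agree up to
time $t$ and then continue independently end at points with correlation $t$.
Hence $\E|m_t|^2=\phi(t)$. Now take the martingale
\begin{equation}
\alpha_t=-\frac{m_0}{1+c}-\int_0^t\frac{dm_\tau}{1+c(1-\tau)} .
\end{equation}
For this drift $D=\alpha_0+\int_0^1(1-\tau)\,d\alpha_\tau$, so
$\E_t[D]=\alpha_0+\int_0^t(1-\tau)\,d\alpha_\tau$. Then
\begin{equation}
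\alpha_t+c\,\E_t[D]=(1+c)\alpha_0+\int_0^t[1+c(1-\tau)]\,d\alpha_\tau=-m_t ,
\end{equation}
which is Eq.~(\ref{stat}).

At its minimum, a linear plus a quadratic functional equals half of the
linear part. With $k(t)=(1-t)/[1+c(1-t)]$ we have
$D=-k(0)m_0-\int_0^1k\,dm$ and $g(B_1)=m_0+\int_0^1dm$. Martingale increments
are orthogonal, so
\begin{equation}
\inf_\alpha K_c=\frac12\E[g(B_1)\cdot D]
=-\frac12\left[k(0)\phi(0)+\int_0^1k\,d\phi\right]
=-\frac12\int_0^1\phi\,w_c\,dt .
\end{equation}
The last step is an integration by parts, with $k(1)=0$ and $k'=-w_c$. This
proves Eq.~(\ref{main}).

Both sides of Eq.~(\ref{main}) are sharp. When $\nabla^2V$ equals $c_+$ or
$c_-$ times the identity, the corresponding side of Eq.~(\ref{taylor}) is an
equality, and so is that side of Eq.~(\ref{main}). A simpler form follows
from Chebyshev's integral inequality, because $\phi$ and $w_{c_+}$ are
non-decreasing while $w_{c_-}$ is non-increasing:
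\begin{equation}
\frac{\Var\,V}{2(1+c_+)}\le\ln\av{e^{-V}}+\av V\le\frac{\Var\,V}{2(1+c_-)} .
\label{cum}
\end{equation}
This bounds the remainder of the second-order cumulant expansion for any $N$.
The upper bound in the case $c_-=0$ was proved by Chen \cite{chen}, also from
Eq.~(\ref{bd}), and is the closest earlier result that we know. It requires
$V$ to be convex, so that the solid is stiffer than the model in every
direction and at every displacement. A fitted model errs in both directions.

We now turn Eq.~(\ref{main}) into a finite calculation. Divide $[0,1]$ into
$J+1$ panels at the points $1-2^{-j}$, $j=1,\dots,J$. On each panel, evaluate
$I(c_+)$ with the $q$-point Gauss rule for the weight $w_{c_+}$, and $I(c_-)$
with the $(q+1)$-point Lobatto rule for the weight $w_{c_-}$. Both rules have
positive weights and are exact through degree $2q-1$. For a function whose
derivative of order $2q$ is non-negative, the Gauss rule underestimates the
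integral and the Lobatto rule overestimates it \cite{gautschi}. This applies
to every term of $\phi$ in Eq.~(\ref{herm}), so quadrature preserves both
inequalities.

Draw one pattern $x$, and for each node $t_i$ draw a partner $y_i$ as in
Eq.~(\ref{phi}). The node $t=1$ needs no new calculation. With $\lambda_i$
the weights of the Gauss rule for $\hat S_-$, and those of the Lobatto rule
for $\hat S_+$, set
\begin{equation}
\hat S_\pm=S_{fit}+\frac{k_B}N\left[-V(x)
+\frac12\sum_i\lambda_i\,g(x)\cdot g(y_i)\right].
\label{bounds}
\end{equation}
The two numbers take at most $2q(J+1)+1$ force calculations, and they satisfy
\begin{gather}
\av{\hat S_-}\le S\le\av{\hat S_+},\qquad
(\Var\,\hat S_\pm)^{1/2}\le\frac{k_B\rho}{1-\epsilon}\sqrt{\frac3N},
\label{cert}\\
\av{\hat S_+}-\av{\hat S_-}\le\frac{3k_B\rho^2}{1-\epsilon}
\left(\epsilon+4\cdot16^{-q}+2^{-J}\right).
\label{width}
\end{gather}
The ordering has just been shown. The standard deviation follows from
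Eq.~(\ref{noise}) and the triangle inequality, since
$\sum\lambda_i\le1/(1-\epsilon)$.

The width in Eq.~(\ref{width}) has three sources. First, $\phi\le\phi(1)$ and
Eq.~(\ref{I}) give $I(c_-)-I(c_+)\le\phi(1)\,\epsilon/(1-\epsilon^2)$.
Second, consider a panel $[1-2h,1-h]$. The Taylor series of $\phi(1)$ about
any point of it has non-negative terms, so
$\phi^{(2q)}/(2q)!\le\phi(1)h^{-2q}$ there. Interpolation at $2q$ Chebyshev
points then approximates $\phi$ by a polynomial of degree $2q-1$ to within
$2(h/4)^{2q}\phi(1)h^{-2q}=2\cdot16^{-q}\phi(1)$. Either rule errs by at most
twice this amount times the weight of the panel, and these weights sum to at
most $1/(1-\epsilon)$. Third, the last panel has weight at most
$2^{-J}/(1-\epsilon)$, and $0\le\phi\le\phi(1)$ on it. Adding the errors of
the two rules, each with the factor $\frac12$ of Eq.~(\ref{I}), gives
Eq.~(\ref{width}).

Since $\rho\le\epsilon$, choosing $q$ and $J$ proportional to
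$\ln(1/\epsilon)$ gives a width of order $\epsilon^3$ with $O(\ln^2\epsilon)$
force calculations. The ordering in Eq.~(\ref{cert}) holds for every $q$ and
$J$, and the actual width is estimated by the calculation itself. The choice
$J=0$, $q=2$ takes five force calculations, and integrates exactly all
Hermite components of $V$ through the quartic one.

Often a single estimate is enough. It can be had from two force calculations,
without knowing $c_\pm$. Take $x$ and $y$ with correlation $t=\frac13$, and
set
\begin{equation}
\hat S=S_{fit}+\frac{k_B}N\left[-\frac{V(x)+V(y)}2+\frac38\,g(x)\cdot g(y)
+\frac{|g(x)|^2+|g(y)|^2}{16}\right].
\label{two}
\end{equation}
Its errors obey
\begin{equation}
|\av{\hat S}-S|\le k_B\left[\frac{3\rho^2\epsilon}{2(1-\epsilon)}
+\frac{3\epsilon^2}{110}\right],\qquad
(\Var\,\hat S)^{1/2}\le k_B(1+\epsilon)\rho\sqrt{\frac3N}.
\label{twoerr}
\end{equation}
The standard deviation again follows from Eq.~(\ref{noise}). The first term
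of the bias is the error of the second cumulant, from Eq.~(\ref{cum}) with
$\Var\,V\le3N\rho^2$. The second term arises because Eq.~(\ref{two}) replaces
$\int_0^1\phi\,dt$ by the Radau rule $\frac34\phi(\frac13)+\frac14\phi(1)$.
The excess is $\sum_pe_p\phi_p$, with
\begin{equation}
e_p=\frac{3^{1-p}}4+\frac{p-3}{4(p+1)} .
\end{equation}
Here $e_0=e_1=e_2=0$, so harmonic misfit and the cubic component cause no
quadrature error. For $p=3,\dots,7$ the ratio $e_p/p$ is $0.0093$, $0.0148$,
$0.0173$, $0.0180$, and $0.0179$, and both of its terms decrease thereafter.
Thus $0\le e_p\le p/55$, and Eq.~(\ref{herm}) limits the excess to
$3N\epsilon^2/55$. Multiplying by $k_B/2N$ completes Eq.~(\ref{twoerr}).

For the harmonic entropy studied in Ref.~\onlinecite{wu}, one force
calculation at small amplitude is enough. In this case $V=\frac12x\cdot Ax$,
$g=Ax$, and $\phi(t)=t\,\Tr A^2$. Equation~(\ref{I}) gives
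\begin{equation}
I(c)=\frac{\Tr A^2}2\,\frac{c-\ln(1+c)}{c^2}
=\frac{\Tr A^2}2\left(\frac12-\frac c3+\frac{c^2}4-\cdots\right).
\end{equation}
Keeping the first term leads to
\begin{equation}
\hat S_{harm}=S_{fit}+\frac{k_B}N\left[-\frac12x\cdot g+\frac14|g|^2\right].
\label{one}
\end{equation}
The omitted terms sum to at most $\epsilon/[3(1-\epsilon)]$ inside the
parentheses, so the bias is at most $k_B\rho^2\epsilon/[2(1-\epsilon)]$. The
bracket in Eq.~(\ref{one}) is a quadratic form in $x$ with variance
$\frac12\Tr(A-\frac12A^2)^2$, which gives the standard deviation in
Table~\ref{tab}. This special case is a preconditioned stochastic estimate of
a log-determinant, a known technique \cite{hutch,bai,cortinovis}. The
transferable force constants act as the preconditioner. Equation~(\ref{main})
is what carries the same accuracy over to anharmonic solids, where the free
energy is no longer a determinant.

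The error bounds are collected in Table~\ref{tab}. To indicate their size,
suppose that $\rho=0.1$, $\epsilon=0.3$, and $N=256$. These values are
assumed rather than measured. For comparison, the rms stretching misfit in
Ref.~\onlinecite{wu} is 0.102 eV/\AA$^2$, about 5\% of a typical noble-metal
stretching constant. One force calculation then gives the harmonic entropy
with a bias below $0.0022\,k_B$ and a standard deviation below $0.009\,k_B$.
The rms error reported for the uncorrected model is $0.032\,k_B$. If the same
$\rho$ and $\epsilon$ describe an anharmonic surface, two calculations give a
bias below $0.009\,k_B$ and a standard deviation below $0.015\,k_B$.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Method & Force calculations & Anharmonic & Bias & Standard deviation\\
\hline
Fitted constants alone & 0 & no & $\frac32\rho+O(\rho^2)$ & 0\\[3pt]
Eq.~(\ref{one}) & 1 & no & $\dfrac{\rho^2\epsilon}{2(1-\epsilon)}$ &
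$(1+\frac\epsilon2)\rho\sqrt{3/(2N)}$\\[9pt]
Eq.~(\ref{two}) & 2 & yes &
$\dfrac{3\rho^2\epsilon}{2(1-\epsilon)}+\dfrac{3\epsilon^2}{110}$ &
$(1+\epsilon)\rho\sqrt{3/N}$\\[9pt]
Midpoint of Eq.~(\ref{bounds}) & $2q(J+1)+1$ & yes &
$\dfrac{3\rho^2(\epsilon+4\cdot16^{-q}+2^{-J})}{2(1-\epsilon)}$ &
$\dfrac{\rho\sqrt{3/N}}{1-\epsilon}$\\[6pt]
\end{tabular}
\end{ruledtabular}
\caption{Worst-case errors in the vibrational entropy, in $k_B$ per atom. The
first two rows refer to a harmonic solid. The first row follows from
$|\Tr A|\le3N\rho$. Averaging $R$ independent repetitions divides the
standard deviation by $\sqrt R$.}
\label{tab}
\end{table}

Our results can be compared with the self-consistent harmonic approximation
\cite{errea}, which optimizes the Gibbs-Bogoliubov bound over all harmonic
models. Take the optimal model as the reference. Its stationarity conditions
are $\av g=0$ and $\av{\nabla^2V}=0$, that is, $\phi_0=\phi_1=0$. The error
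of its free energy, in units of $k_BT$, is the middle of Eq.~(\ref{main}).
Using Eq.~(\ref{cum}) and $w_{c_-}\le t^{-2}$, we find
\begin{equation}
\frac1{2(1+c_+)}\sum_{p\ge2}\frac{\phi_p}{p+1}\le\frac{F_{SCHA}-F}{k_BT}
\le\frac12\sum_{p\ge2}\frac{\phi_p}{p-1} .
\end{equation}
The lower bound shows that this error is second order in the anharmonic
forces, however many calculations are spent on the optimization. The upper
bound shows that it never exceeds three times the second-order term $I(0)$,
even as $c_-\to-1$. The cubic correction of Ref.~\onlinecite{yue}
corresponds, in the classical limit, to the $p=2$ term of $I(0)$.
Equation~(\ref{two}) includes that term without constructing third-order
force constants.

An exactly solvable case provides a check. Let every mode be stiffer on one
side than on the other, with $V=\frac12\epsilon\sum_ix_i|x_i|$. Then
$\av V=0$ and, per mode,
\begin{equation}
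\ln\av{e^{-V}}=\ln\frac{(1+\epsilon)^{-1/2}+(1-\epsilon)^{-1/2}}2,\qquad
\phi(t)=\frac{2\epsilon^2}\pi\left(\sqrt{1-t^2}+t\arcsin t\right).
\end{equation}
To second order, the exact result is $0.375\,\epsilon^2$. The best harmonic
model gives $\epsilon^2/\pi=0.318\,\epsilon^2$, and the mean of
Eq.~(\ref{two}) is $0.377\,\epsilon^2$. For $\epsilon=0.3$ and three modes
per atom, the exact correction to $S_{fit}$ is $0.107\,k_B$, of which two
force calculations recover $0.102\,k_B$ on average.

We also compare with perturbation methods that use only DFT energies
\cite{zwanzig,greeff,castellano}. These estimate $\Var\,V$ from the scatter
of $M$ independent energies. For harmonic $V$, whose fourth cumulant is
non-negative, the sample variance has a relative standard deviation of at
least $\sqrt{2/(M-1)}$. The second-order term therefore carries an error of
at least $\frac34k_B\rho^2\sqrt{2/(M-1)}$ per atom, which does not decrease
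with $N$.

No other use of $M$ energies avoids this scaling. Let $V=\frac12x\cdot Ax$,
with $A$ drawn from the Gaussian orthogonal ensemble and scaled so that its
spectrum fills $[-\sigma,\sigma]$ as $N\to\infty$, where $\sigma<1$.
Equation~(\ref{hyp}) then holds for any $\epsilon>\sigma$ with probability
tending to one. By the semicircle law, $(S-S_{fit})/k_B$ tends to
$3\sigma^2/16$ plus positive multiples of higher even powers of $\sigma$.
Each energy is a linear function of the Gaussian entries of $A$. After
orthogonalization against the earlier ones, it supplies at most one new
Gaussian number with variance proportional to $\sigma^2$, however the
displacement was chosen. Now replace $\sigma^2$ by $(1-\eta)\sigma^2$, with
$\eta=1/(2\sqrt M)$. The relative entropy between the two distributions of
the data is at most $\frac M2[-\eta-\ln(1-\eta)]\le\frac18$. By Pinsker's
inequality, their total variation distance is at most $\frac14$. The two
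entropies differ by at least $3k_B\eta\sigma^2/16$. In one of the two cases,
therefore, any estimate is wrong by at least $3k_B\sigma^2/(64\sqrt M)$ with
probability at least $\frac38$, in the limit of large $N$. Third-order
accuracy thus needs of order $\epsilon^{-2}$ energies, against
$O(\ln^2\epsilon)$ calculations when force overlaps are used.

Several remarks can be made about the use of these results. First, the
neglected distant neighbors, off-diagonal terms, and structure-dependent
stiffness identified in Ref.~\onlinecite{wu} are all contained in $V$, and
are corrected together. The instability that the stretching-bending
approximation produced in Au$_3$Cu is also avoided, because $\Phi$ may be
adjusted freely. Second, the error bounds used the relaxed positions only to
show that $\rho\le\epsilon$. Positions from a cheaper model can be used
instead, and the residual static forces then appear in $\rho$. Third, the
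statistical errors have zero mean and are independent between structures, so
they tend to average out in a cluster expansion. If a machine-learned
potential is available, one can subtract the same estimator evaluated on that
potential and add back its mean. The bounds are unchanged, and the noise in
$\av V$ is then set by the force error of the potential.

Lastly, the results have limits. They concern classical vibrations of the
$N$-atom cell at fixed volume, so convergence with cell size and thermal
expansion must be treated separately. The cost of each force calculation
still grows with $N$. The value of $\rho$ is estimated by the calculation,
but $c_\pm$ must be assumed, for example from the range of stiffness that the
fitted curves give over the thermally sampled bond lengths. Near melting or a
soft-mode transition, Eq.~(\ref{hyp}) may fail within the sampled region, and
thermodynamic integration remains the appropriate method. We have not run DFT
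tests, and we do not claim a smaller error than a well-trained potential
achieves on any particular alloy.

\section{Conclusion}

Two-sided bounds on the vibrational entropy of an alloy configuration have
been derived from transferable force constants and a few first-principles
force calculations. When the true curvature lies within a fraction $\epsilon$
of the model, the systematic error falls from order $\epsilon$ to order
$\epsilon^3$, with anharmonicity included. The number of force calculations
does not depend on the size of the cell, and the statistical error decreases
as the cell grows. We showed that optimized harmonic models cannot in general
reach this order, and that methods based on energies alone need many more
calculations to do so. Length-dependent force constants can thus serve as the
starting point for vibrational free energies with controlled errors in phase
diagram calculations.

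\end{document}
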